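\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\GL{\operatorname{GL}}
\def\adj{\operatorname{adj}}
\def\Pic{\operatorname{Pic}}
\def\ol{\overline}

\begin{document}

\title{Determinantal representations of a cubic surface from one line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to Buckley and Ko\v sir, of
the self-adjoint and definite determinantal representations of a smooth real
cubic surface. Surfaces of Segre types $F_1,\ldots,F_5$ have $0,2,4,6,24$
classes of self-adjoint representations. Definite classes occur only for
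$F_5$, and there are $16$ of them. All these numbers are read off from the five
tritangent planes through one real line, by means of one explicit matrix. Over
any algebraically closed field the same matrix gives the $72$ classes of
determinantal representations and their correspondence with sixes of skew lines
and with linear systems of twisted cubics.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a smooth cubic surface $S=\{F=0\}\subset\PP^3$
over an algebraically closed field $k$. A \emph{determinantal representation}
of $S$ is a $3\times3$ matrix $M$ of linear forms whose determinant is a
nonzero multiple of $F$. It is \emph{equivalent} to the representations $XMY$
with $X,Y\in\GL_3(k)$. A \emph{six} is a set of six pairwise skew lines on $S$.
We begin by proving the following classical theorem.

\begin{theorem}\label{thm1}
The following sets are in natural bijection, and each has $72$ elements:
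\begin{itemize}
\item the equivalence classes of determinantal representations of $S$,
\item the sixes on $S$,
\item the complete linear systems on $S$ that contain a twisted cubic.
\end{itemize}
The sixes of $M$ and of its transpose $M^t$ form a double-six.
\end{theorem}

Our main purpose is a simple proof of its real counterpart. Let $k=\CC$ and let
$F$ be real. A representation $U$ is \emph{self-adjoint} if its four
coefficient matrices are Hermitian. It is \emph{definite} if, in addition,
$U(e)$ is positive definite for some $e\in\RR^4$. A nonreal line is of the
\emph{first kind} if it meets its conjugate, and of the \emph{second kind}
otherwise. The surface has \emph{Segre type} $F_1,\ldots,F_5$ when the numbers
of its real lines, lines of the first kind and lines of the second kind are,
respectively,
\[
(27,0,0),\quad(15,0,12),\quad(7,4,16),\quad(3,12,12),\quad(3,24,0).
\]

\begin{theorem}[Buckley and Ko\v sir \cite{BK}]\label{thm2}
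Up to equivalence, a smooth real cubic surface of type $F_1,F_2,F_3,F_4,F_5$
has exactly $0,2,4,6,24$ self-adjoint determinantal representations,
respectively. For the first four types none of them is definite. For type
$F_5$ exactly $16$ are definite.
\end{theorem}

Theorem~\ref{thm1} goes back to Grassmann, Schr\"oter and Clebsch; see
\cite[\S3]{HT} for the history. Beauville \cite[Cor.~6.4]{beauville} derives it
from the cohomology of the cokernel of $M$, and \cite{BK} gives a constructive
proof by reduction to matrices with zero diagonal. The proof of
Theorem~\ref{thm2} in \cite{BK} rests on two results taken from Segre's book
\cite{segre}. One is the table of double-sixes whose halves are complex
conjugate. The other describes how the planes through a real line lie with
respect to the two components of a surface of type $F_5$. Hanselka and Kummer
\cite{HK} later reproved the existence of a definite representation, using
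positive Ulrich sheaves and Riemann--Roch. Netzer \cite{netzer} recently
reproved, by means of positive maps, the consequence that hyperbolicity cones
of cubics in four variables are spectrahedral. We know of no proof of the
counts in Theorem~\ref{thm2} other than that of \cite{BK}.

The simplification offered here is to fix one real line $\ell$ from the start.
Every self-adjoint class is then labelled by two skew lines that meet $\ell$,
and has a Hermitian representative that can be written down from these lines.
Its definiteness is decided by the sign of one minor. Neither of Segre's two
results is needed, and the list of five types comes out of the argument. We use
no sheaf cohomology, no enumeration of divisor classes or double-sixes, and no
classification of real loci.

Several ingredients are borrowed. Viewing the kernel of $M$ as a blow-down is
classical \cite[\S9.3]{dolgachev}, \cite[\S3]{HT}, and so is the passage from a
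twisted cubic to a determinant \cite{LLSS}. Matrices of the shape \eqref{U1}
below occur in \cite[\S6]{BK}, as does the final count of four pairs of planes
out of six. Two planes through a real line are also used in \cite{HK}.
Lemma~\ref{sign} is an elementary variant of the interlacing criterion of
Plaumann and Vinzant \cite{PV}. Lemma~\ref{arcs} is the standard analysis of a
real conic bundle; compare \cite{kollar}.

Section~2 collects the incidence relations that we need. Sections~3 and~4 prove
Theorem~\ref{thm1}. Self-adjoint representations are counted in Section~5 and
definite ones in Section~6, and each count is followed by an example.

\section{Incidence relations among the 27 lines}

We use the following standard facts; see \cite[\S V.4]{hartshorne},
\cite[\S24]{manin} and \cite[\S7]{reid}. When we say that two lines
\emph{meet}, we mean that they are distinct and have a common point.

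The surface $S$ is a blow-up of $\PP^2$ in six points, and its hyperplane class
is $H=-K_S$. Its $27$ lines can be labelled $a_i$, $b_i$, $c_{ij}=c_{ji}$, with
$1\le i,j\le6$ and $i\ne j$, so that the pairs that meet are exactly
\[
(a_i,b_j),\quad(a_i,c_{ij}),\quad(b_i,c_{ij}),\quad(c_{ij},c_{pq})
\qquad(i,j,p,q\text{ distinct}).
\]
Any six $A$, in any order, can serve as $a_1,\ldots,a_6$. The lines that meet
five members of $A$ form the six $A'=\{b_1,\ldots,b_6\}$, and $(A,A')$ is
called a \emph{double-six}. Each of the $15$ lines outside $A\cup A'$ meets
exactly two members of $A$.

A plane through a line $\ell\subset S$ cuts $S$ in $\ell$ and a \emph{residual
conic}. This conic is singular for exactly five planes, the \emph{tritangent
planes} through $\ell$. In each of them it consists of two lines that meet each
other and $\ell$. If $m$ is one of these two lines, we write $m'$ for the
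other. Lines from different conics are skew. An \emph{$\ell$-pair} is an
unordered pair $\{m,n\}$ of skew lines that both meet $\ell$. There are
$4\binom52=40$ of them.

\begin{lemma}\label{pair}
Suppose that $m$ and $n$ are the only lines of a six $A$ that meet $\ell$. Then
$A$ is determined by $\ell,m,n$, and the lines of $A'$ that meet $\ell$ are
$m'$ and $n'$.
\end{lemma}

\begin{proof}
Label $A$ so that $m=a_1$ and $n=a_2$. Then $\ell=c_{12}$, $m'=b_2$ and
$n'=b_1$, and the lines skew to all of $\ell,m,n$ are $a_3,\ldots,a_6$.
\end{proof}

A line skew to $\ell$ meets exactly one line of each of the five singular
conics. We call these five lines its \emph{code}.

\begin{lemma}\label{code}
Lines chosen arbitrarily from four of the five conics, one from each, belong to
the code of exactly one of the $16$ lines skew to $\ell$. The codes of two
distinct lines differ in two conics if the lines are skew, and in four if they
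meet.
\end{lemma}

\begin{proof}
Every line lies in a six; for instance $c_{45}$ lies in
$\{a_1,a_2,a_3,c_{45},c_{46},c_{56}\}$. So we may take $\ell=a_6$, with conics
$b_i\cup c_{i6}$ for $i\le5$. Record a code by the set of those $i$ for which
it contains $b_i$. The lines skew to $\ell$ are $b_6$, $c_{ij}$ and $a_j$, with
$i,j\le5$. They give $\emptyset$, $\{i,j\}$ and $\{1,\ldots,5\}\setminus\{j\}$,
that is, each subset of even size once. Both claims now follow from the list of
incidences.
\end{proof}

\section{Determinantal representations and sixes}

Let $M$ be a determinantal representation. The partial derivatives of $\det M$
are linear combinations of the $2\times2$ minors of $M$. As $S$ is smooth, $M$
has rank $2$ at every point of $S$. Hence there is a morphism
\[
\kappa_M:S\to\PP^2,\qquad z\mapsto\ker M(z).
\]
Let $L_M\in\Pic S$ be the pull-back of the class of a line.

\begin{lemma}\label{blow}
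The morphism $\kappa_M$ is a blow-up of six points, and its exceptional curves
form a six $A_M$.
\end{lemma}

\begin{proof}
The fibre over $x\in\PP^2$ is the set of $z\in\PP^3$ with $M(z)x=0$. These are
three linear equations in $z$, so the fibre is a nonempty linear subspace of
$S$, that is, a point or a line. Since $\dim S=2$, the general fibre is a
point, and Cramer's rule gives a rational inverse of $\kappa_M$. A birational
morphism of smooth projective surfaces is a composite of blow-ups of points
\cite[\S V.5]{hartshorne}. Here their number is $9-K_S^2=6$. The fibres are
irreducible, so the centres are six distinct points of $\PP^2$, and the fibres
over them are disjoint lines.
\end{proof}

\begin{lemma}\label{unique}
For determinantal representations $M$ and $N$ of $S$ the following are
equivalent:
{\rm(i)} $M$ is equivalent to $N$;
{\rm(ii)} $A_M=A_N$;
{\rm(iii)} $L_M=L_N$.
\end{lemma}

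\begin{proof}
Since $\kappa_{XMY}=Y^{-1}\kappa_M$, (i) implies (ii). The formula for the
canonical class of a blow-up gives $3L_M=H+\sum_{a\in A_M}a$. As $\Pic S$ is
torsion-free, (ii) implies (iii).

Assume (iii). Both morphisms are given by the complete linear system $|L_M|$.
After replacing $N$ by a suitable $NY$ we therefore have $\kappa_N=\kappa_M$.
On $S$ the columns of $\adj M$ lie in $\ker M=\ker N$. So the entries of
$N\adj M$ are cubic forms vanishing on $S$, and $N\adj M=(\det M)X$ for a
constant matrix $X$. Multiplying on the right by $M$ gives $N=XM$, and $X$ is
invertible because $\det N\ne0$.
\end{proof}

We now attach a representation to a line $\ell$ and an $\ell$-pair $\{m,n\}$.
Let $u=0$ be the plane through $\ell,m,m'$ and let $v=0$ be the plane through
$\ell,n,n'$. There are linear forms $f,f',g,g'$ with
\begin{equation}\label{cong}
F\equiv-vff'\pmod u,\qquad F\equiv-ugg'\pmod v,
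\end{equation}
where $f,f'$ cut out $m,m'$ on the first plane and $g,g'$ cut out $n,n'$ on the
second. The cubic $F+vff'+ugg'$ is divisible by $u$ and by $v$, so it equals
$uvw$ for a linear form $w$. In other words,
\begin{equation}\label{N}
F=\det N,\qquad
N=\begin{pmatrix}u&0&f'\\0&v&g'\\f&g&w\end{pmatrix}.
\end{equation}

\begin{proposition}\label{normal}
The lines of $A_N$ that meet $\ell$ are exactly $m$ and $n$. Consequently the
$\ell$-pairs are in bijection with the sixes $A$ such that
$\ell\notin A\cup A'$.
\end{proposition}

\begin{proof}
The first column of $N$ vanishes on $m$ and the second on $n$, so $m,n\in A_N$.
Hence $\ell\notin A_N$. Let $\Lambda\subset\PP^2$ be the line on which the last
coordinate vanishes. Then $\kappa_N^{-1}(\Lambda)$ is the locus where the first
two columns of $N$ are dependent, namely
\[
\{uv=ug=vf=0\}=\ell\cup m\cup n .
\]
A line of $A_N$ that meets $\ell$ is contracted to a point of $\Lambda$. It
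therefore lies in this locus, and is $m$ or $n$. The bijection follows from
Lemma~\ref{pair}.
\end{proof}

\begin{corollary}\label{sixes}
The map $M\mapsto A_M$ is a bijection from the equivalence classes of
determinantal representations to the sixes, and $A_{M^t}=A_M'$. There are $72$
sixes.
\end{corollary}

\begin{proof}
The map is injective by Lemma~\ref{unique}. Given a six $A$, pick a line
$\ell\notin A\cup A'$ and let $m,n$ be the lines of $A$ that meet it. The
matrix $N$ of \eqref{N} has $A_N=A$ by Proposition~\ref{normal} and
Lemma~\ref{pair}. Its transpose is the matrix \eqref{N} for the pair
$\{m',n'\}$, so $A_{N^t}=A'$ for the same reasons. Finally, each of the $27$
lines carries $40$ pairs, and each six arises from $15$ lines. So there are
$27\cdot40/15=72$ sixes.
\end{proof}

\section{Linear systems of twisted cubics}

Together with Corollary~\ref{sixes}, the next statement proves
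Theorem~\ref{thm1}.

\begin{proposition}
The map $M\mapsto|L_M|$ is a bijection from the equivalence classes of
determinantal representations to the complete linear systems that contain a
twisted cubic.
\end{proposition}

\begin{proof}
The preimage under $\kappa_M$ of a line missing the six points is a smooth
rational curve of degree $L_M\cdot H=3$, that is, a twisted cubic. So the map
is well defined, and it is injective by Lemma~\ref{unique}.

Let $C\subset S$ be a twisted cubic. Its homogeneous ideal is generated by the
$2\times2$ minors of a $3\times2$ matrix of linear forms
\cite[Lectures 1 and 9]{harris}. Thus $F$ is a combination of these minors with
linear coefficients. Appending the coefficients, suitably ordered and signed,
as a third column gives a matrix $M$ with $\det M=F$. Its first two columns are
dependent exactly on $C$. So the divisor $\kappa_M^*\Lambda$ has support $C$.
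Both have degree $3$, and hence $C=\kappa_M^*\Lambda\in|L_M|$.
\end{proof}

\section{Self-adjoint representations}

For the rest of the paper $k=\CC$ and $F$ is real. Conjugation of a form means
conjugation of its coefficients. Since $27$ is odd, $S$ contains a real line.
We fix one and call it $\ell$.

A real tritangent plane through $\ell$ is \emph{split} if its lines $m,m'$ are
real, and \emph{nonsplit} if $m'=\ol m$. Let there be $\sigma$ split planes,
$\nu$ nonsplit planes and $\mu$ pairs of conjugate nonreal tritangent planes
through $\ell$. Thus $\sigma+\nu+2\mu=5$.

\begin{proposition}\label{sa}
The classes that contain a self-adjoint representation correspond bijectively
to the $\ell$-pairs with $\{\ol m,\ol n\}=\{m',n'\}$. They are of two sorts.
\begin{enumerate}
\item[(a)] Any two nonsplit planes give four classes. Each has a representative
\begin{equation}\label{U1}
\begin{pmatrix}u&0&\ol f\\0&v&\ol g\\f&g&w\end{pmatrix},
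\end{equation}
where $u,v,w$ are real and $u=0$, $v=0$ are the two planes.
\item[(b)] Any pair of conjugate nonreal tritangent planes through $\ell$ gives
two classes. Each has a representative
\begin{equation}\label{U2}
\begin{pmatrix}0&\ol u&\ol f\\u&0&f'\\f&\ol{f'}&w\end{pmatrix},
\end{equation}
where $w$ is real and $u=0$, $\ol u=0$ are the two planes.
\end{enumerate}
In all there are $4\binom\nu2+2\mu$ such classes.
\end{proposition}

\begin{proof}
Let $U$ be self-adjoint and put $A=A_U$. From $U^t=\ol U$ we get $A'=\ol A$.
The sets $A$ and $A'$ are disjoint, so the real line $\ell$ belongs to neither.
Hence the class of $U$ comes from a unique $\ell$-pair $\{m,n\}$, and
Lemma~\ref{pair} gives $\{\ol m,\ol n\}=\{m',n'\}$. Conversely, take an
$\ell$-pair with this property.

(a) Suppose that $\ol m=m'$ and $\ol n=n'$. This says that $m$ and $n$ are
chosen from two nonsplit planes, which for two given planes can be done in four
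ways. Take $u$ and $v$ real. Then $F\equiv-\alpha vf\ol f\pmod u$ and
$F\equiv-\beta ug\ol g\pmod v$ with nonzero real $\alpha,\beta$. Absorbing
$\alpha$ into $v$ and $\beta$ into $u$, we obtain \eqref{cong} with $f'=\ol f$
and $g'=\ol g$. The form $uvw=F+vf\ol f+ug\ol g$ is real. So $w$ is real, and
$N$ is the self-adjoint matrix \eqref{U1}.

(b) Suppose that $\ol m=n'$ and $\ol n=m'$. Then the two planes are conjugate,
and either choice of $m$ in the first plane determines $n$ in the second. Take
$v=\ol u$, and take the second congruence in \eqref{cong} to be the conjugate
of the first, with $g'=\ol f$ and $g=\ol{f'}$. Again $uvw$ and $w$ are real.
Interchanging the first two rows of $N$ gives the self-adjoint matrix
\eqref{U2}.
\end{proof}

It remains to express the Segre type in terms of $\nu$ and $\mu$.

\begin{proposition}\label{table}
The only possibilities are those in the following table.
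\[
\begin{array}{c|ccc|c|c}
(\nu,\mu)&\text{\rm real lines}&\text{\rm first kind}&\text{\rm second kind}
&\text{\rm type}&4\binom\nu2+2\mu\\ \hline
(0,0)&27&0&0&F_1&0\\
(0,1)&15&0&12&F_2&2\\
(0,2)&7&4&16&F_3&4\\
(2,0)&7&4&16&F_3&4\\
(2,1)&3&12&12&F_4&6\\
(4,0)&3&24&0&F_5&24
\end{array}
\]
\end{proposition}

\begin{proof}
Among $\ell$ and the ten lines that meet it, $1+2\sigma$ are real, $2\nu$ are
of the first kind and $4\mu$ are of the second kind.

Let $s$ be a line skew to $\ell$. The code of $\ol s$ is the conjugate of the
code of $s$. The two codes agree in every split plane and differ in every
nonsplit plane. In a pair of conjugate planes they agree in both planes for two
of the four possible choices of lines, and differ in both for the other two. So
they differ in $d=\nu+2j$ places, where $j$ counts the pairs in which they
differ. By Lemma~\ref{code}, $s$ is real, of the second kind or of the first
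kind according as $d=0$, $2$ or $4$, and no other value occurs.

In particular $\nu$ is even, which leaves the six listed values of $(\nu,\mu)$.
It also follows that $\sigma$ is odd, so there is a split plane. The choices in
the other four planes are arbitrary and determine $s$. Hence exactly
$2^{4-\mu}\binom\mu j$ lines have $d=\nu+2j$. Adding these to the first eleven
lines gives the table.
\end{proof}

Propositions~\ref{sa} and~\ref{table} prove the first assertion of
Theorem~\ref{thm2}.

\begin{example}
Let $F=z_0^3+z_1^3+z_2^3+z_3^3$, and let $\omega$ be a primitive cube root of
unity. Put
\[
u=-z_0-z_1,\quad v=-z_2-z_3,\quad f=z_2+\omega z_3,\quad g=z_0+\omega z_1,
\quad w=0 .
\]
Then \eqref{U1} is a self-adjoint representation of the Fermat surface. The
tritangent planes through $\ell=\{u=v=0\}$ are given by $uv(u^3+v^3)=0$. The
planes $u=0$ and $v=0$ are nonsplit, and two of the other three are nonreal.
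So $(\nu,\mu)=(2,1)$, the type is $F_4$, and there are $4+2$ self-adjoint
classes.
\end{example}

\section{Definite representations}

We first check that definiteness depends only on the equivalence class.

\begin{lemma}\label{class}
If $U$ and $V=XUY$ are self-adjoint representations, then $V=cXUX^*$ for some
nonzero $c\in\RR$. In particular, $V$ is definite if and only if $U$ is.
\end{lemma}

\begin{proof}
Put $Z=Y(X^*)^{-1}$, so that $V=X(UZ)X^*$. Then $UZ$ is self-adjoint, that is,
$UZ=Z^*U$. So $Z$ preserves $\ker U(z)$ for every $z\in S$. As $\kappa_U$ is
onto, $Z$ is a scalar $c$, and $UZ=Z^*U$ shows that $c$ is real. The sign of
$c$ does not affect definiteness, because $U(-e)=-U(e)$.
\end{proof}

\begin{lemma}\label{sign}
Let $U$ be a self-adjoint representation whose upper left $2\times2$ minor $q$
is a nonzero form. Then $U$ is definite if and only if $q$ takes both positive
and negative values on $S(\RR)$.
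\end{lemma}

\begin{proof}
Suppose that $q(p)>0$ at a real point $p$ of $S$. Replacing the vector $p$ by
$-p$ if necessary, we may assume that the upper left $2\times2$ block of $U(p)$
is positive definite. Since $S$ is smooth, $\det U$ takes positive values
arbitrarily near $p$. At such points all three leading minors are positive, so
$U$ is definite.

Conversely, let $U(e)$ be positive definite. A congruence by a lower triangular
matrix makes $U(e)$ the identity and multiplies $q$ by a positive constant.
Choose a real point $y\ne e$ such that the line through $e$ and $y$ misses the
curve $\{F=q=0\}$. The roots $t_1\le t_2\le t_3$ of $\det U(y-te)$ are the
eigenvalues of $U(y)$. The roots $s_1\le s_2$ of $q(y-te)$ are the eigenvalues
of its upper left block. Cauchy's interlacing theorem gives
$t_1\le s_1\le t_2\le s_2\le t_3$, and by the choice of $y$ all the
inequalities are strict. So $q$ has opposite signs at the real points $y-t_1e$
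and $y-t_2e$ of $S$.
\end{proof}

The real planes through $\ell$ form a circle. Call such a plane \emph{occupied}
if it contains a point of $S(\RR)\setminus\ell$, and \emph{empty} otherwise.

\begin{lemma}\label{arcs}
Let $\nu>0$. The nonsplit planes divide the circle into $\nu$ open arcs, which
consist alternately of empty planes and of occupied planes.
\end{lemma}

\begin{proof}
Choose real coordinates with $\ell=\{z_0=z_1=0\}$ and write
\[
F(r\cos\theta,\,r\sin\theta,\,z_2,\,z_3)=r\,Q_\theta(r,z_2,z_3).
\]
The real quadratic form $Q_\theta$ defines the residual conic in the plane with
angle $\theta$. Since $\ell$ is never a component of this conic, the plane is
occupied if $Q_\theta$ is indefinite and empty if $Q_\theta$ is definite.

The entries of the matrix of $Q_\theta$ are forms in $\cos\theta,\sin\theta$ of
degrees
\[
\begin{pmatrix}3&2&2\\2&1&1\\2&1&1\end{pmatrix},
\]
so $\det Q_\theta$ is a binary quintic. Its zeros are the five tritangent
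planes, and hence they are simple. The signature of $Q_\theta$ is constant
between real zeros. At a real zero one eigenvalue changes sign, while the other
two stay nonzero. At a split plane these two have opposite signs, so $Q_\theta$
is indefinite there and on both sides. At a nonsplit plane they have the same
sign, so $Q_\theta$ is definite on one side and indefinite on the other.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm2}]
By Lemma~\ref{class} it is enough to test the matrices \eqref{U1} and
\eqref{U2}, and we do so with Lemma~\ref{sign}.

For \eqref{U2} the minor $q=-u\ol u$ is nowhere positive at real points. So no
class of sort (b) is definite.

For \eqref{U1} we have $q=uv$. The planes $u=0$ and $v=0$ cut the circle into
two open arcs. Away from $\ell$, the form $q$ is positive on the planes of one
arc and negative on those of the other. So the class is definite exactly when
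both arcs contain an occupied plane. By Lemma~\ref{arcs}, this fails exactly
when $u=0$ and $v=0$ are the two ends of an empty arc.

If $\nu=0$ there are no classes of sort (a). If $\nu=2$ the two nonsplit planes
are the ends of an empty arc. So by Proposition~\ref{table} the types
$F_1,\ldots,F_4$ have no definite class. For $F_5$ we have $\nu=4$ and there
are two empty arcs. They exclude two of the six pairs of nonsplit planes, and
the other four pairs give $4\cdot4=16$ definite classes.
\end{proof}

\begin{remark}
For the types $F_2,F_3,F_4$ it is also shown in \cite{BK} that every
self-adjoint $U$ has a vector $h\ne0$ with $h^*Uh=0$ identically. By
Lemma~\ref{class} this too can be checked on our representatives. For
\eqref{U2} take the first coordinate vector. For \eqref{U1} we have $\nu=2$,
and $A_U$ contains the four lines whose codes contain $m'$ and $n'$. By the
proof of Proposition~\ref{table}, one of them, say $s$, has $d=2$ and so is
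skew to $\ol s$. Let $h$ span the kernel of $U$ along $s$. The real linear form
$h^*Uh$ vanishes on $s$ and on $\ol s$, and hence is zero.
\end{remark}

\begin{example}
Consider the smooth surface
\[
z_0z_2^2+z_1z_3^2+(z_0+z_1)(z_0-2z_1)(2z_0-z_1)=0
\]
and the line $\ell=\{z_0=z_1=0\}$. In the plane $z_1=tz_0$ the residual conic
is
\[
z_2^2+tz_3^2+(1+t)(1-2t)(2-t)z_0^2=0 .
\]
The plane $t=-1$ is split and the planes $t=0,\frac12,2,\infty$ are nonsplit,
so the type is $F_5$. The empty arcs are $(0,\frac12)$ and $(2,\infty)$. Thus
the pairs $\{0,\frac12\}$ and $\{2,\infty\}$ give the eight self-adjoint
classes that are not definite. One of the four classes given by the pair
$\{0,\infty\}$ is that of
\[
\begin{pmatrix}
z_0&0&z_3-i\sqrt2\,z_1\\
0&z_1&z_2-i\sqrt2\,z_0\\
z_3+i\sqrt2\,z_1&z_2+i\sqrt2\,z_0&3(z_0+z_1)
\end{pmatrix}.
\]
At $(1,1,0,0)$ its leading minors are $1,1,2$, so it is definite.
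\end{example}

\end{document}
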